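\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Lq}{\mathscr L}
\newcommand{\Hw}{\mathscr H_\omega}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\bd}{\bar{\mathsf d}}
\newcommand{\m}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{(\mathsf{Rad})}
\newcommand{\SL}{(\mathsf{SL})}
\renewcommand{\Re}{\operatorname{Re}}
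\newcommand{\para}[1]{\medskip\noindent\emph{#1}.\quad}

\begin{document}
\title[Canonical distances and pointwise Varadhan asymptotics]{Canonical Distances and Pointwise Varadhan Asymptotics for Strongly Local Dirichlet Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every quasi-regular strongly local Dirichlet space carries a canonical extended pseudo-distance with the Rademacher and Sobolev-to-Lipschitz properties. We prove Varadhan's formula for this distance from quasi-every starting point, with no further assumption. For heat kernel densities we prove it under the sole bound $p_t(x,x)\le e^{\omega(t)}$ with $\int_0^1\sqrt{\omega(t)/t}\,dt<\infty$. For continuous kernels the formula then holds everywhere, with the usual intrinsic distance, and the integral condition is optimal. We also remove separability from the Rademacher theorem of Dello Schiavo and Suzuki, and prove the converse of their Varadhan theorem.
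\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
Varadhan \cite{Var} discovered that the heat kernel determines the Riemannian distance:
\begin{equation}\label{eq:V}
\lim_{t\to0}\big(-2t\log p_t(x,y)\big)=\sd(x,y)^2 .
\end{equation}
The formula was extended to subelliptic operators by L\'eandre \cite{Lea}, to Lipschitz manifolds by Norris \cite{Nor}, and to Dirichlet spaces with volume doubling and a Poincar\'e inequality by Ram\'irez \cite{Ram}; see also \cite[Thm.~2.5]{ERS} and \cite{Kaj,DSQ}. In the non-smooth results known to us, the lower bound on $p_t$ rests on a Harnack inequality or on near-diagonal lower estimates.

On general Dirichlet spaces the known statements are averaged ones. Hino--Ram\'irez \cite{HR} and Ariyoshi--Hino \cite{AH} proved that
\begin{equation}\label{eq:AH}
\lim_{t\to0}\Big(-2t\log\int_B T_t\one_A\,d\m\Big)=\Big(\essinf_B\bd_A\Big)^2,\qquad 0<\m A,\ \m B<\infty,
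\end{equation}
for a certain maximal function $\bd_A$, and that $-2t\log T_t\one_A\to\bd_A^2$ in measure. Non-symmetric and non-linear variants are in \cite{HM,OS}. The function $\bd_A$ is only an equivalence class, and its definition involves no distance between points. Dello Schiavo and Suzuki \cite[Thm.~1.3]{DS} showed that it is the distance from a version of $A$ for any distance with the Rademacher and Sobolev-to-Lipschitz properties. They proved the first property for separable intrinsic distances \cite[Thm.~1.1]{DS}, and studied the stability of both in \cite{DSP}.

We show that a distance with both properties always exists and is essentially unique. We then pass from \eqref{eq:AH} to pointwise limits. The main tool is the holomorphic dependence of the heat flow on time. It is known to yield Gaussian \emph{upper} bounds \cite{CS}. Here, combined with positivity, it yields the \emph{lower} bounds and so replaces the Harnack inequality.

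\subsection{Main Results}
We work in the setting of \cite{DS}. Thus $(X,\tau)$ is a Luzin space, $\m$ is a $\sigma$-finite Borel measure with full support, and $(\E,\F)$ is a quasi-regular strongly local Dirichlet form on $L^2(\m)$ with semigroup $T_t$. Energy measures are normalized by $\E(f)=\frac12\mu_{\langle f\rangle}X$. Let $\mu$ be an $\E$-moderate measure \cite[Dfn.~2.22]{DS}, for instance $\m$ or any smooth measure. With $\F^\bullet_{\rm loc}$ the broad local domain, set
\[
\LL^\mu=\{f\in\F^\bullet_{\rm loc}\cap L^\infty(\m):\mu_{\langle f\rangle}\le\mu\},\qquad
\sd_\mu(x,y)=\sup\{f(x)-f(y):f\in\LL^\mu\cap\mathcal C(\tau)\}.
\]
An extended pseudo-distance $\sd\colon X\times X\to[0,\infty]$ satisfies
\begin{itemize}
\item[$\Rad$] if every bounded measurable $1$-Lipschitz function belongs to $\LL^\mu$;
\item[$\SL$] if every $f\in\LL^\mu$ has a $1$-Lipschitz version.
\end{itemize}
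It is \emph{admissible} if it is a supremum of continuous pseudo-distances. We call it \emph{quasi-admissible} if there are bounded Borel quasi-continuous functions $g_n$ such that $\sd(x,y)=\sup_n|g_n(x)-g_n(y)|$ for all $x,y$ outside one polar set. Admissible implies quasi-admissible, since $X\times X$ is hereditarily Lindel\"of.

\para{On the Rademacher and Sobolev-to-Lipschitz properties}
The first result removes the separability assumption from \cite[Thm.~1.1(a)]{DS}.

\begin{theorem}\label{t:Rad}
The intrinsic distance $\sd_\mu$ satisfies $\Rad$. An admissible $\sd$ satisfies $\Rad$ if and only if $\sd\le\sd_\mu$.
\end{theorem}

In contrast, $\sd_\mu$ may fail $\SL$, as it does on two tangent disks \cite[Ex.~4.7]{DS}. The next result repairs this, and shows that the hypotheses of \cite[Thm.~1.3]{DS} are necessary. The maximal functions $\bd_{\mu,A}$ are recalled in \S\ref{ss:DS}.

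\begin{theorem}\label{t:Can}
\textup{(a)} There is a Borel quasi-admissible $\D_\mu$ satisfying $\Rad$ and $\SL$. Every quasi-admissible $\sd$ with these two properties coincides with $\D_\mu$ outside a polar set.

\textup{(b)} Let $\sd$ be an extended pseudo-distance such that $\sd(\cdot,A)$ is measurable for all Borel $A$, as is the case if $\sd$ is Borel. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sd$ satisfies $\Rad$ and $\SL$;
\item[(ii)] every Borel set $A$ has a full subset $\tilde A$ with $\bd_{\mu,A}=\sd(\cdot,\tilde A)$ a.e.;
\item[(iii)] any Borel sets $A,B$ of finite positive measure have full subsets with $\essinf_B\bd_{\mu,A}=\sd(\tilde A,\tilde B)$.
\end{enumerate}
\end{theorem}

For $\mu=\m$, condition (iii) is the integral Varadhan formula for $\sd$, by \eqref{eq:AH}.

\para{On the Varadhan short-time asymptotics}
Write $\D=\D_\m$, and let $P_t(x,\cdot)$ be the transition function of a diffusion properly associated with $(\E,\F)$.

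\begin{theorem}\label{t:qe}
Every Borel set $A$ with $0<\m A<\infty$ has a full subset $\tilde A$ such that
\[
\lim_{t\to0}\big(-2t\log P_t(x,A)\big)=\D(x,\tilde A)^2\qquad\text{for q.e. }x .
\]
If $A$ is quasi-open, then $A\setminus\tilde A$ can be taken polar.
\end{theorem}

We turn to densities. A non-increasing function $\omega\colon(0,1]\to[1,\infty)$ is \emph{tame} if
\begin{equation}\label{eq:tame}
\int_0^1\sqrt{\frac{\omega(t)}{t}}\;dt<\infty .
\end{equation}
A point $x$ is \emph{tame} if $P_t(x,\cdot)$ has a density $u^x_t\in L^2(\m)$ for all $t>0$, and $\|u^x_{t/2}\|_2^2\le e^{\omega(t)}$ for some tame $\omega$. For tame $x,y$ we put $p_t(x,y)=\int u^x_{t/2}u^y_{t/2}\,d\m$. The condition thus reads $p_t(x,x)\le e^{\omega(t)}$.

\begin{theorem}\label{t:kernel}
\textup{(a)} There is a polar set $N$ such that \eqref{eq:V} holds with $\sd=\D$ for all tame $x,y\notin N$.

\textup{(b)} Assume that $T_t$ has a symmetric kernel $p_t$ which, for each $t$, is finite and continuous on $X\times X$ and satisfies the Chapman--Kolmogorov equation everywhere. Assume that every point has a neighborhood on which $0<p_t(x,x)\le e^{\omega(t)}$, $t\le1$, for some tame $\omega$. Then $\sd_\m$ is continuous and satisfies $\SL$, and for all $x,y\in X$,
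\[
-2t\log p_t(x',y')\longrightarrow\sd_\m(x,y)^2\qquad\text{as }(t,x',y')\to(0,x,y).
\]
In particular, \eqref{eq:V} holds everywhere, and uniformly on compact subsets of $\{\sd_\m<\infty\}$.
\end{theorem}

\begin{theorem}\label{t:sharp}
Let $\omega\colon(0,1]\to[1,\infty)$ be non-increasing and not tame. There is a regular strongly local Dirichlet form on the compact interval $[0,\infty]$, with a continuous heat kernel, such that
\[
0<p_t(x,x)\le Ct^{-2}e^{\omega(t)}\quad(t\le1),\qquad\sd_\m\equiv0,\qquad\limsup_{t\to0}\big(-2t\log p_t(0,\infty)\big)=\infty .
\]
\end{theorem}

Polynomial factors do not affect tameness, so \eqref{eq:tame} is the optimal condition in Theorem~\ref{t:kernel}(b). The bad point in this example is polar. We do not know whether \eqref{eq:tame} is also optimal for the quasi-everywhere statement (a).

\para{Examples}
Theorem~\ref{t:kernel}(b) covers all continuous kernels that are positive and locally polynomially bounded on the diagonal, and so includes the settings of \cite{Nor,Ram}. It needs no doubling, Poincar\'e inequality, completeness or local compactness, and $\SL$ is a conclusion. Part (a) applies to every regular strongly local form with a Nash inequality, since quasi-every point is then tame \cite[Thm.~3.1]{BBCK}. Bounds of infinite-dimensional type are allowed too: $\omega(t)\asymp t^{-1}|\log t|^{-\alpha}$ near $0$ is tame exactly when $\alpha>2$. Theorem~\ref{t:sharp} with $\alpha=2$ shows that $t\log p_t(x,x)\to0$ does not suffice. For the relation between such bounds and intrinsic distances on infinite products, see \cite{BSC}.

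\para{Notation}
The words ``a.e.'', ``null'' and ``measurable'' refer to the completion of $\m$, and ``q.e.'' and ``polar'' refer to $\E$. A \emph{full subset} of $A$ is a Borel subset with null complement in $A$. We write $\|f\|_\F^2=\E(f)+\|f\|_2^2$, $\HH=\{\Re\zeta>0\}$, and $|E|$ for the Lebesgue measure of $E\subset\mathbb R$.

\section{Auxiliary results}

\subsection{Dirichlet spaces}\label{ss:DS}
We use the following facts from \cite[Prop.~2.12, Lem.~2.25, Lem.~2.35, Prop.~4.14]{DS}.
\begin{enumerate}
\item[(F1)] $\LL^\mu$ contains the constants and is stable under $f\mapsto c\pm f$, $\vee$, $\wedge$, and uniformly bounded a.e.\ limits of sequences. Its elements have quasi-continuous versions.
\item[(F2)] There are increasing quasi-open Borel sets $G_k$ of finite $\m$-measure covering $X$ q.e., and quasi-continuous $e_k\in\F$ with $0\le e_k\le1$ and $e_k=1$ q.e.\ on $G_k$, such that $f\mapsto e_kf$ maps uniformly bounded subsets of $\LL^\mu$ to bounded subsets of $\F$.
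\item[(F3)] For measurable $A$ there is a $[0,\infty]$-valued class $\bd_{\mu,A}$ such that, for each $r>0$, $\bd_{\mu,A}\wedge r$ is the largest $f\in\LL^\mu$ with $f\le r$ and $f=0$ a.e.\ on $A$.
\end{enumerate}
Formula \eqref{eq:AH} holds with $\bd_A=\bd_{\m,A}$; see \cite[Thm.~2.7]{AH} and \cite[Thm.~4.25]{DS}.

We also use standard potential theory \cite{FOT,MR}. A null quasi-open set is polar, so a.e.\ inequalities between quasi-continuous functions hold q.e. A sequence converging in $\F$ has a subsequence whose quasi-continuous versions converge q.e.\ to that of the limit. Every non-polar Borel set carries a non-zero finite measure $\nu$ that charges no polar set and satisfies
\begin{equation}\label{eq:nu}
\int|\tilde f|\,d\nu\le C\|f\|_\F,\qquad f\in\F,
\end{equation}
where $\tilde f$ is the quasi-continuous version; see \cite[Thm.~2.2.3]{FOT} and the transfer method.

Let $\Lq^\mu$ be the set of bounded Borel quasi-continuous \emph{functions} whose class is in $\LL^\mu$.

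\begin{lemma}\label{l:closed}
$\Lq^\mu$ is closed under uniformly bounded pointwise limits of sequences.
\end{lemma}
\begin{proof}
Let $f_n\to f$ be such a sequence. The class of $f$ is in $\LL^\mu$ by (F1), and $e_kf_n\to e_kf$ weakly in $\F$ by (F2). By Mazur's lemma, convex combinations of the tails converge in $\F$, hence q.e.\ along a subsequence to $e_k\tilde f$. They also converge pointwise to $e_kf$. So $f=\tilde f$ q.e.\ on every $G_k$.
\end{proof}

\begin{lemma}\label{l:crit}
\textup{(a)} If $A_n\uparrow A$ up to null sets, then $\bd_{\mu,A_n}\downarrow\bd_{\mu,A}$ a.e.

\textup{(b)} Let $f\colon X\to[0,\infty]$ be measurable. Suppose that $\bd_{\mu,A}\ge b-f$ a.e.\ whenever $b>0$ and $A\subset\{f\ge b\}$ is a Borel set of finite positive measure. Then $f\wedge r\in\LL^\mu$ for all $r>0$.
\end{lemma}
\begin{proof}
(a) By maximality the sequence decreases and dominates $\bd_{\mu,A}$. The truncations of its limit lie in $\LL^\mu$ and vanish on $A$, which gives the other inequality.

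(b) Take $b\in(0,r]$ rational and $A=G_k\cap\{f\ge b\}$. The function $(b-\bd_{\mu,A})_+\in\LL^\mu$ is at most $f\wedge r$, and equals $b$ a.e.\ on $A$. The supremum of these countably many functions is therefore $f\wedge r$, and (F1) applies.
\end{proof}

\subsection{Holomorphic functions with a tame majorant}
Condition \eqref{eq:tame} is familiar in function theory from the work of Matsaev and Mogul'skii \cite{MM}. It allows a reduction to bounded functions, which we carry out explicitly.

\begin{lemma}\label{l:psi}
Let $\omega$ be tame. There is a holomorphic $\psi$ on $\HH$ such that $z(\zeta)=1/(\zeta+\psi(\zeta))$ satisfies
\[
0<\Re z(\zeta)\le1,\qquad\omega(\Re z(\zeta))\le\Re\psi(\zeta),\qquad\zeta\in\HH .
\]
On $(0,\infty)$ we have $\psi>0$ and $0\le\psi'\le C$, and $\psi(\xi)=o(\xi)$ as $\xi\to\infty$.
\end{lemma}
\begin{proof}
For $j\ge0$ put $s_j=2^{-j}$, $a_j=\omega(s_{j+1})$ and $\lambda_j=\sqrt{a_j/s_j}$. Then $\lambda_j\uparrow\infty$, and $\sum a_j/\lambda_j=\sum\sqrt{s_ja_j}<\infty$ by \eqref{eq:tame}. Let
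\[
\psi_0(\zeta)=16\sum_{j\ge0}a_j\frac{\zeta}{\zeta+\lambda_j}.
\]
For $\zeta\in\HH$ and $\lambda>0$,
\[
|\zeta+\lambda|\ge|\zeta|\vee\lambda,\qquad\Re\frac{\zeta}{\zeta+\lambda}\ge\frac{|\zeta|^2}{4(|\zeta|\vee\lambda)^2}.
\]
The first bound gives $\psi_0(\zeta)=o(|\zeta|)$. Choose $R\ge\lambda_0\ge1$ with $|\psi_0(\zeta)|\le|\zeta|$ for $|\zeta|\ge R$.

Let $\Re\zeta>R$, and let $j\ge1$ satisfy $\lambda_{j-1}\le|\zeta|<\lambda_j$. The terms of index $j-1$ and $j$ give, respectively, $\Re\psi_0(\zeta)\ge\omega(s_j)$ and $\Re\psi_0(\zeta)\ge4s_j|\zeta|^2$. Hence
\[
1\ge\Re\frac1{\zeta+\psi_0(\zeta)}\ge\frac{\Re\psi_0(\zeta)}{4|\zeta|^2}\ge s_j .
\]
So $\psi(\zeta)=R+\psi_0(\zeta+R)$ has the required properties.
\end{proof}

For $\xi\ge0$ set $\sigma(\xi)=z(\xi+1)$ and $\beta(\xi)=\psi(\xi+1)+6\log(\xi+2)$. Then $\sigma$ maps $(0,\infty)$ decreasingly onto an interval $(0,t_*)$, and
\begin{equation}\label{eq:sigma}
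\xi\sigma(\xi)\le1,\qquad\xi\sigma(\xi)\to1,\qquad|\sigma'(\xi)|\le C\xi^{-2},\qquad0<\beta(\xi)=o(\xi).
\end{equation}
Let $\Hw$ be the class of functions $F\colon(0,t_*)\to[0,\infty)$ such that
\[
F(\sigma(\xi))=e^{\beta(\xi)}H(\xi)\quad\text{for some holomorphic $H$ on $\HH$ with $|H|\le1$}.
\]
By Lemma~\ref{l:psi}, $\Hw$ contains every $F$ that is holomorphic on $\HH$, non-negative on $(0,\infty)$, and satisfies $|F(z)|\le e^{\omega(\Re z)}$ for $\Re z\le1$. For $F\in\Hw$ put
\[
\rho(F)=\Big(\liminf_{t\to0}\big(-2t\log F(t)\big)\Big)^{1/2}\in[0,\infty],\qquad E_b(F)=\{t:F(t)<e^{-b^2/2t}\}.
\]
The next lemma is a quantitative variant of the theorem of Ahlfors and Heins \cite{AhH}.

\begin{lemma}\label{l:AH}
There are $t_1>0$ and a continuous $\eps\colon(0,t_1)\to(0,1)$ with $\eps(0+)=0$, depending only on $\omega$, such that the following hold for all $F\in\Hw$.
\begin{enumerate}
\item[(a)] $2t\log F(t)\le\eps(t)-(1-\eps(t))\rho(F)^2$ for $t<t_1$.
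\item[(b)] Let $b>\rho(F)$ and $\eta>0$. There are $s,\delta>0$ such that
\[
|E_b(F_1)\cap(0,t)|\le\eta t,\qquad t\le s,
\]
for every $F_1\in\Hw$ with $|F_1(s)-F(s)|+|\rho(F_1)-\rho(F)|<\delta$. In particular, $E_b(F)$ has density zero at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $H\not\equiv0$. The canonical factorization of bounded holomorphic functions \cite[Ch.~II]{Gar} gives $\kappa\ge0$ and a positive measure $\lambda$ on $\overline\HH$ with
\[
-\log|H(\xi)|=\kappa\xi+V(\xi),\qquad V(\xi)=\int K(\xi,a)\,d\lambda(a),\qquad\xi>0 .
\]
Here
\[
K(\xi,a)=\frac1{2\Re a}\log\Big(1+\frac{4\xi\Re a}{|\xi-a|^2}\Big),
\]
understood as $2\xi/|\xi-a|^2$ when $\Re a=0$. We have
\[
K(\xi,a)\ge\frac{\xi}{\xi^2+|a|^2},\qquad\int_\Xi^{2\Xi}K(\xi,a)\,d\xi\le\frac{C\,\Xi^2}{\Xi^2+|a|^2}.
\]
The first bound follows from $\log(1+x)\ge x/(1+x)$. For the second, use $\log(1+x)\le x$ if $\operatorname{dist}(a,[\Xi,2\Xi])\ge\Xi/2$. Otherwise $\Re a\asymp|a|\asymp\Xi$, and the logarithmic singularity is integrable.

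Put $I(\xi)=\int(\xi^2+|a|^2)^{-1}d\lambda(a)$. Since $V\not\equiv\infty$, this is finite and decreases to $0$. Moreover,
\begin{equation}\label{eq:harn}
\frac1{\Xi^2}\int_\Xi^{2\Xi}V\,d\xi\le C\,I(\Xi)\le C\,\frac{V(\xi_0)}{\xi_0},\qquad\Xi\ge\xi_0>0 .
\end{equation}
Thus $\liminf_{\xi\to\infty}V(\xi)/\xi=0$, and $\rho(F)^2=2\kappa$ by \eqref{eq:sigma}. Since $V\ge0$, (a) holds with $\eps(t)=2t\beta(\xi)\vee(1-t\xi)$, where $t=\sigma(\xi)$.

For (b), let $c=(b^2-\rho(F)^2)/4$ and $\gamma>0$. Choose $\xi_0\ge1$ with $V(\xi_0)<\gamma\xi_0$, and put $s=\sigma(\xi_0)$. Note that
\[
V(\xi)=\beta(\xi)-\log F(\sigma(\xi))-\rho(F)^2\xi/2 .
\]
So, for small $\delta$, the function $V_1$ attached to $F_1$ satisfies $V_1(\xi_0)<\gamma\xi_0$, and $b^2-\rho(F_1)^2>2c$. If $\sigma(\xi)\in E_b(F_1)$, the same identity and \eqref{eq:sigma} give $V_1(\xi)>c\xi$. By \eqref{eq:harn}, such $\xi$ occupy at most $C\gamma\Xi/c$ of $[\Xi,2\Xi]$ when $\Xi\ge\xi_0$. Summing over dyadic intervals and using \eqref{eq:sigma}, we get $|E_b(F_1)\cap(0,t)|\le C'\gamma t/c$ for $t\le s$, with $C'$ depending only on $\omega$. Take $\gamma=c\eta/C'$.
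\end{proof}

\section{The Rademacher property}

If a bounded $f$ is $1$-Lipschitz on a conull set $Y$, then $\sup_Y f\wedge\inf_{y\in Y}(f(y)+\sd(\cdot,y))$ is a $1$-Lipschitz version of it. Hence $\Rad$ and $\SL$ are unchanged if Lipschitz continuity is required only on a conull set.

The following lemma replaces separability by inner regularity. The exchange of minimum and supremum in its proof is a standard device on extended metric-topological spaces, cf.\ \cite{AES}.

\begin{lemma}\label{l:key}
Let $g_n\in\Lq^\mu$ and $\sd(x,y)=\sup_n|g_n(x)-g_n(y)|$. Let $A$ be measurable, and let $f\colon A\to[0,\infty)$ be bounded and measurable. Then $A$ has a full subset $S$ such that
\[
h=\inf_{y\in S}\big(f(y)+\sd(\cdot,y)\big)
\]
satisfies $h\wedge r\in\Lq^\mu$ for all $r>0$. In particular, a bounded measurable function that is $1$-Lipschitz on a conull set has a version in $\Lq^\mu$ that is $1$-Lipschitz everywhere.
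\end{lemma}
\begin{proof}
Finite Borel measures on a Luzin space are Radon, and its compact subsets are metrizable \cite{Sch}. By Luzin's theorem there are increasing compact sets $K_j\subset A$, on each of which $f$ and all the $g_n$ are continuous, such that $S=\bigcup K_j$ is a full subset of $A$. Put
\[
h_{j,n}(x)=r\wedge\min_{y\in K_j}\Big(f(y)+\max_{i\le n}|g_i(x)-g_i(y)|\Big).
\]
The minimum is an infimum over a countable dense subset of $K_j$. So $h_{j,n}\in\Lq^\mu$ by (F1) and Lemma~\ref{l:closed}.

The minima of an increasing sequence of continuous functions on a compact set converge to the minimum of their supremum. Hence $h_{j,n}\uparrow r\wedge\min_{y\in K_j}(f(y)+\sd(\cdot,y))$ as $n\to\infty$. These limits decrease to $h\wedge r$ as $j\to\infty$, and Lemma~\ref{l:closed} applies at both steps.

For the last claim, add a constant to make the function non-negative and take $A$ to be the conull set. Then $h=f$ on $S$.
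\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Rad}]
For rational $q$, the set $\{\sd_\mu>q\}$ is the union of the open sets $\{|g(x)-g(y)|>q\}$ with $g\in\LL^\mu\cap\mathcal C(\tau)$. Since $X\times X$ is hereditarily Lindel\"of, countably many $g$ suffice. So Lemma~\ref{l:key} gives $\Rad$ for $\sd_\mu$, and hence for every $\sd\le\sd_\mu$.

Conversely, let $\sd$ be admissible and satisfy $\Rad$, and let $\sd'\le\sd$ be a continuous pseudo-distance. Then $\sd'(x,\cdot)\wedge r\in\LL^\mu\cap\mathcal C(\tau)$, so $\sd'\le\sd_\mu$, as in \cite[Lem.~3.6]{DS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Can}]
(a) Convergence in measure on $X$ is separable. So there is a sequence $(f_n)\subset\Lq^\mu$ such that every $f\in\LL^\mu$ is an a.e.\ limit of members of the sequence. Define
\begin{equation}\label{eq:D}
\D_\mu(x,y)=\sup_n|f_n(x)-f_n(y)| .
\end{equation}
Every $f\in\LL^\mu$ is then $1$-Lipschitz on a conull set, so $\SL$ holds. Lemma~\ref{l:key} gives $\Rad$. It also shows that every member of $\Lq^\mu$ agrees a.e., hence q.e., with a $1$-Lipschitz member of $\Lq^\mu$.

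Let $\sd$ be quasi-admissible, generated by $(g_n)$, and satisfy both properties. By $\Rad$ we have $g_n\in\Lq^\mu$, so $\sd\le\D_\mu$ outside a polar set. By $\SL$ and Lemma~\ref{l:key} for $(g_n)$, each $f_n$ is $1$-Lipschitz for $\sd$ outside a polar set. This gives the reverse inequality.

(b) If $\sd$ is Borel, then $\{\sd(\cdot,A)<c\}$ is the projection of a Borel set, hence measurable.

(i)$\Rightarrow$(ii). This is the argument of \cite[\S4]{DS}. Let $h_k$ be $1$-Lipschitz versions of $\bd_{\mu,A}\wedge k$, and let $\tilde A$ be \emph{any} full subset of $A$ on which they all vanish. Then $h_k\le\sd(\cdot,\tilde A)$. By $\Rad$ and maximality, $\sd(\cdot,\tilde A)\le\bd_{\mu,A}$ a.e.

(ii)$\Rightarrow$(iii). Take a full subset $\tilde B$ of $B$ on which $\sd(\cdot,\tilde A)\ge\essinf_B\bd_{\mu,A}$.

(iii)$\Rightarrow$(i). Let $f\in\LL^\mu$ be Borel and let $a<b$ be rational. Put $A=G_k\cap\{f\le a\}$ and $B=G_k\cap\{f\ge b\}$. Since $(f-a)_+\le\bd_{\mu,A}$, we get $\sd(\tilde A,\tilde B)\ge b-a$, where we take $\tilde A$ or $\tilde B$ empty if the set is null. Outside the countably many null sets discarded in this way, $f$ is $1$-Lipschitz. This proves $\SL$.

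Now let $f\ge0$ be bounded, measurable and $1$-Lipschitz. For Borel sets $A\subset\{f\ge b\}$ and $B\subset\{f\le a\}$ of finite positive measure, (iii) gives $\bd_{\mu,A}\ge b-a$ a.e.\ on $B$. Hence $\bd_{\mu,A}\ge b-f$ a.e., and Lemma~\ref{l:crit}(b) gives $\Rad$.
\end{proof}

\begin{remark}[On the choice of $\tilde A$]\label{r:tilde}
For $\sd=\D_\mu$, shrink the set in (i)$\Rightarrow$(ii) to the set $S$ given by Lemma~\ref{l:key} for $f=0$. Then $\D_\mu(\cdot,S)$ is a version of $\bd_{\mu,A}$ whose truncations lie in $\Lq^\mu$. From now on we take $\tilde A=A\cap\{\D_\mu(\cdot,S)=0\}$, so that $\D_\mu(\cdot,\tilde A)=\D_\mu(\cdot,S)$. If $A$ is quasi-open, then $A\setminus\tilde A$ is null and quasi-open, hence polar.
\end{remark}

\begin{remark}[Comparison with \cite{Wea,Hir,Arv}]
Set distances such as the one in \eqref{eq:AH} belong to Weaver's theory of measurable metrics \cite{Wea}, which Hirsch \cite{Hir} studied on Dirichlet spaces. Representing a measure-theoretic structure pointwise through countably many functions is an idea of Arveson \cite{Arv}. Definition \eqref{eq:D} adapts it to quasi-continuous functions.
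\end{remark}

\section{Varadhan short-time asymptotics}

From now on $\mu=\m$, and we drop it from the notation.

\subsection{Tame flows}

\begin{definition}
A \emph{tame flow} is a family $u=(u_t)_{t>0}$ of non-negative elements of $L^2(\m)$ such that $T_su_t=u_{s+t}$ and $\|u_t\|_2\le e^{\omega(t)}$, $t\le1$, for some tame $\omega$. For two tame flows put
\[
[u,v]_t=\int u_s\,v_{t-s}\,d\m ,
\]
which does not depend on $s\in(0,t)$.
\end{definition}

\begin{proposition}\label{p:version}
Let $u$ be a tame flow. There are a tame $\omega$, a Borel quasi-continuous $W\ge0$ in $\F$, and Borel quasi-continuous versions $\tilde u_t$ of $u_t$, $t<t_*$, such that for every $x$,
\[
\tilde u_t(x)=W(x)F_x(t)\qquad\text{with }F_x\in\Hw .
\]
\end{proposition}
\begin{proof}
By the spectral theorem, $u_z=T_{z-s}u_s$, $0<s<\Re z$, is holomorphic on $\HH$ with values in the complexification of $\F$. For $t=\Re z\le1$,
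\[
\|u_z\|_\F\le\sqrt{2/t}\;\|u_{t/2}\|_2\le e^{\omega(t)},\qquad\omega(t):=\log(e/t)+\log^+\|u_{t/2}\|_2 ,
\]
and this $\omega$ is tame. By Lemma~\ref{l:psi}, $U(\zeta)=e^{-\psi(\zeta)}u_{z(\zeta)}$ satisfies $\|U\|_\F\le1$ on $\HH$. Expand it in $w=(\zeta-1)/(\zeta+1)$:
\[
U(\zeta)=\sum_{n\ge0}c_nw^n,\qquad c_n\in\F,\quad\|c_n\|_\F\le1 .
\]
The series $W=\sum(n+1)^{-2}|\tilde c_n|$ converges absolutely in $\F$. So it is finite q.e.\ and quasi-continuous.

Where $W(x)<\infty$, the function $U_x(\zeta)=\sum\tilde c_n(x)w^n$ is holomorphic on $\HH$. Since $1-|w|\ge2\Re\zeta/|\zeta+1|^2$,
\[
|U_x(\zeta)|\le2W(x)(1-|w|)^{-3}\le W(x)|\zeta+1|^6,\qquad\Re\zeta>1 .
\]
Define $\tilde u_{\sigma(\xi)}(x)=e^{\psi(\xi+1)}U_x(\xi+1)$. This is a quasi-continuous version of $u_{\sigma(\xi)}$. For q.e.\ $x$ it is non-negative at rational times, hence at all times. Set $W$ and $\tilde u$ to zero on a Borel polar set containing the exceptional points. The claim holds with $H(\zeta)=U_x(\zeta+1)/(W(x)(\zeta+2)^6)$, and with $F_x=0$ where $W(x)=0$.
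\end{proof}

Define the Borel function $\rho_u(x)=\rho(F_x)$, so that $\rho_u(x)^2=\liminf_{t\to0}(-2t\log\tilde u_t(x))$. Lemma~\ref{l:AH} gives, for every $x$,
\begin{gather}
\tilde u_t(x)\le W(x)\exp\frac{\eps(t)-(1-\eps(t))\rho_u(x)^2}{2t},\qquad t<t_1,\label{eq:up}\\
\{t:\tilde u_t(x)<e^{-b^2/2t}\}\ \text{has density zero at $0$, for each }b>\rho_u(x).\label{eq:low}
\end{gather}
As $W\in L^2(\m)$, it follows from \eqref{eq:up} that, for $0\le f\in L^2(\m)$,
\begin{equation}\label{eq:zero}
\liminf_{t\to0}\int u_tf\,d\m>0\quad\Longrightarrow\quad\essinf_{\{f>0\}}\rho_u=0 .
\end{equation}

The lower bound \eqref{eq:low} misses some times. Pairing two flows removes this defect, because we may average over the intermediate time.

\begin{proposition}\label{p:pair}
For tame flows $u$ and $v$,
\[
\lim_{t\to0}\big(-2t\log[u,v]_t\big)=\essinf_X(\rho_u+\rho_v)^2 .
\]
\end{proposition}
\begin{proof}
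Apply \eqref{eq:up} to both flows at time $t/2$. Since $\rho_u^2+\rho_v^2\ge\frac12(\rho_u+\rho_v)^2$ and the product of the two majorants is integrable, the lower limit is at least the right-hand side.

For the converse, take $a,b>0$ and a Borel set $Z$ with $0<\m Z<\infty$ on which $\rho_u<a$ and $\rho_v<b$. The sum $a+b$ can be made arbitrarily close to $\essinf(\rho_u+\rho_v)$, if this is finite. Let $\theta=a/(a+b)$ and $0<\delta<1-\theta$. For $x\in Z$, consider those $s\in[\theta t,(\theta+\delta)t]$ for which
\[
\tilde u_s(x)\ge e^{-a^2/2s}\qquad\text{and}\qquad\tilde v_{t-s}(x)\ge e^{-b^2/2(t-s)} .
\]
By \eqref{eq:low}, their proportion in the interval tends to $1$ as $t\to0$. Average the identity $[u,v]_t=\int\tilde u_s\tilde v_{t-s}\,d\m$ over this interval. By Fubini's theorem and bounded convergence, for all small $t$,
\begin{equation}\label{eq:avg}
[u,v]_t\ge\frac{\m Z}{2}\exp\Big(-\frac1{2t}\Big(\frac{a^2}{\theta}+\frac{b^2}{1-\theta-\delta}\Big)\Big).
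\end{equation}
As $\delta\to0$, the inner bracket tends to $(a+b)^2$.
\end{proof}

For $0<\m A<\infty$, the flow $(T_t\one_A)_t$ is tame. We denote its function $\rho$ by $\rho_A$.

\begin{corollary}\label{c:sets}
Let $u$ be a tame flow, and let $A,B$ have finite positive measure. Then
\begin{equation}\label{eq:B}
\lim_{t\to0}\Big(-2t\log\int_Bu_t\,d\m\Big)=\essinf_B\rho_u^2=\essinf_X(\rho_u+\rho_B)^2 .
\end{equation}
Furthermore, $\rho_A=\bd_A$ a.e., and $\rho_u\wedge r\in\LL$ for all $r>0$.
\end{corollary}
\begin{proof}
By Proposition~\ref{p:pair}, the limit exists and equals the last term. By \eqref{eq:up} it is at least the middle term. Applying \eqref{eq:zero} to indicators of subsets of $B$ shows that $\rho_B=0$ a.e.\ on $B$. So the last term is at most the middle one, and \eqref{eq:B} follows.

Comparing \eqref{eq:B} with \eqref{eq:AH} gives $\essinf_B\rho_A=\essinf_B\bd_A$ for every $B$. Hence $\rho_A=\bd_A$ a.e. Finally, if $B\subset\{\rho_u\ge b\}$, then \eqref{eq:B} gives $\rho_u+\bd_B\ge b$ a.e., and Lemma~\ref{l:crit}(b) applies.
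\end{proof}

\begin{proposition}\label{p:qc}
For every tame flow $u$ and every $r>0$, we have $\rho_u\wedge r\in\Lq$.
\end{proposition}
\begin{proof}
Let $\hat\rho$ be a Borel version of $\rho_u$ whose truncations lie in $\Lq$. We show that $\rho_u=\hat\rho$ q.e.

By \eqref{eq:up} and the definition of $\rho_u$, we have $\rho_u(x)<a$ if and only if
\[
\tilde u_t(x)>W(x)\exp\frac{\eps(t)-(1-\eps(t))a^2}{2t}\qquad\text{for some rational }t<t_1 .
\]
So $\{\rho_u<a<\hat\rho\}$ is quasi-open and null, hence polar. Therefore $\rho_u\ge\hat\rho$ q.e.

Suppose that $G_k\cap\{\hat\rho<a\}\cap\{\rho_u\ge b\}$ is non-polar for some $k$ and some $a<b$. Let $\nu$ be a measure on this set as in \eqref{eq:nu}. Define $v_t\in L^2(\m)$ by $\int v_tf\,d\m=\int\widetilde{T_tf}\,d\nu$. Then $\|v_t\|_2\le C\sqrt{1+1/t}$, so $v$ is a tame flow, and $[u,v]_t=\int\tilde u_t\,d\nu$. Since $W\in L^1(\nu)$, \eqref{eq:up} and Proposition~\ref{p:pair} give $\essinf(\rho_u+\rho_v)\ge b$.

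On the other hand, $f=e_k(a-\hat\rho)_+$ belongs to $\F$ by (F2), and $\int v_tf\,d\m\to\int f\,d\nu>0$. By \eqref{eq:zero}, $\essinf_{\{\hat\rho<a\}}\rho_v=0$. Hence $\essinf(\rho_u+\rho_v)\le a$, a contradiction.
\end{proof}

\subsection{Transition probabilities}

\begin{proof}[Proof of Theorem~\ref{t:qe}]
Let $u_t=T_t\one_A$. For q.e.\ $x$ we have $P_t(x,A)=\tilde u_t(x)$ at all rational $t<t_*$. For rational $s$, the bounded function $P_s(\cdot,A)$ is quasi-continuous. It is therefore a.s.\ right-continuous along the diffusion started at q.e.\ point \cite[Thm.~4.2.2]{FOT}. By the Markov property, $t\mapsto P_t(x,A)$ is right-continuous on $(0,\infty)$ for q.e.\ $x$. So the identity holds for all $t<t_*$ simultaneously.

By Corollary~\ref{c:sets}, Proposition~\ref{p:qc} and Remark~\ref{r:tilde}, for q.e.\ $x$,
\[
\liminf_{t\to0}\big(-2t\log P_t(x,A)\big)=\rho_A(x)^2=\D(x,\tilde A)^2 .
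\]
It remains to bound the upper limit. Stein's maximal theorem \cite[Ch.~III, \S3]{Ste} states that $T_tf\to f$ a.e.\ as $t\to0$, for $f\in L^2(\m)$ and versions continuous in $t$. Hence the Borel sets
\[
A_n=\{x\in A:\tilde u_r(x)\ge\tfrac12\text{ for all }r\le1/n\},\qquad n>1/t_*,
\]
increase to $A$ up to a null set. For $0<t-s\le1/n$ we have $T_t\one_A=T_sT_{t-s}\one_A\ge\frac12T_s\one_{A_n}$. By quasi-continuity and continuity in time, for q.e.\ $x$,
\[
P_t(x,A)\ge\tfrac12P_s(x,A_n)\qquad\text{for all sufficiently small }s<t .
\]
Let $b>\rho_{A_n}(x)$ and $\delta\in(0,1)$. By \eqref{eq:low}, for every small $t$ there is $s\in((1-\delta)t,t)$ with $P_s(x,A_n)\ge e^{-b^2/2s}$. Thus
\[
\limsup_{t\to0}\big(-2t\log P_t(x,A)\big)\le\inf_n\rho_{A_n}(x)^2 .
\]
By Lemma~\ref{l:crit}(a), $\inf_n\rho_{A_n}=\rho_A$ a.e. By Proposition~\ref{p:qc} and Lemma~\ref{l:closed}, the truncations of both sides are quasi-continuous. So they agree q.e.
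\end{proof}

\subsection{Heat kernels}

\begin{lemma}\label{l:id}
There are a polar set $N$ and a countable family $\mathcal B$ of Borel sets of finite positive measure with the following property. Let $x\notin N$, and let $u$ be a tame flow with $\int_Bu_t\,d\m=P_t(x,B)$ for all $B\in\mathcal B$ and all rational $t>0$. Then $\essinf\rho_u=0$ and $\rho_u=\D(x,\cdot)$ a.e.
\end{lemma}
\begin{proof}
Let $f_n$ be as in \eqref{eq:D}. Let $\mathcal B$ consist of the non-null sets among the $G_k$ and the $G_k\cap\{\pm f_n>q\}$, $q\in\mathbb Q$. Outside a polar set $N$, the following hold:
\begin{itemize}
\item $-2t\log P_t(x,B)\to\rho_B(x)^2$ for all $B\in\mathcal B$;
\item $\rho_B(x)\ge q\mp f_n(x)$ for $B=G_k\cap\{\pm f_n>q\}\in\mathcal B$;
\item $\rho_{G_k}(x)=0$ for some $G_k\in\mathcal B$.
\end{itemize}
The first is Theorem~\ref{t:qe}. The other two hold a.e.\ by (F3), and hence q.e.\ by Proposition~\ref{p:qc}.

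For $x$ and $u$ as in the statement, \eqref{eq:B} gives $\essinf_B\rho_u=\rho_B(x)$ for $B\in\mathcal B$. Hence $\essinf\rho_u=0$, and $\rho_u\ge\pm(f_n-f_n(x))$ a.e.\ for all $n$. That is, $\rho_u\ge\D(x,\cdot)$ a.e. By Corollary~\ref{c:sets} and $\SL$, for $y,y'$ in a conull set,
\[
\rho_u(y)\le\rho_u(y')+\D(y',y)\le\rho_u(y')+\D(y',x)+\D(x,y)\le2\rho_u(y')+\D(x,y).
\]
Take the infimum over $y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
(a) For tame $x,y$, the densities $u^x,u^y$ are tame flows and $p_t(x,y)=[u^x,u^y]_t$. If $x,y\notin N$, then Proposition~\ref{p:pair} and Lemma~\ref{l:id} give
\[
\lim_{t\to0}\big(-2t\log p_t(x,y)\big)=\essinf\big(\D(x,\cdot)+\D(y,\cdot)\big)^2 .
\]
This equals $\D(x,y)^2$, by the triangle inequality and $\essinf\D(x,\cdot)=0$.

(b) Now $u^x_t=p_t(x,\cdot)$ is a tame flow for every $x$. By Proposition~\ref{p:pair}, the limit
\[
\varrho(x,y)^2=\lim_{t\to0}\big(-2t\log p_t(x,y)\big)=\essinf(\rho_{u^x}+\rho_{u^y})^2
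\]
exists for all $x,y$. Moreover, $\rho_{u^x}=\varrho(x,\cdot)$ a.e., since $\tilde u^x_t(y)$ and $p_t(x,y)$ are both continuous in $t$.

The map $x\mapsto u^x_t\in L^2(\m)$ is continuous, because
\[
\|u^x_t-u^y_t\|_2^2=p_{2t}(x,x)-2p_{2t}(x,y)+p_{2t}(y,y).
\]
So $\int_Bu^x_t\,d\m$ is a continuous version of $T_t\one_B$, and equals $P_t(x,B)$ q.e. As in (a), $\varrho=\D$ on $Y\times Y$ for some $Y$ with polar complement.

\emph{Step 1: $\varrho$ is upper semicontinuous and vanishes on the diagonal.}
The function $z\mapsto\int u^x_{z/2}u^y_{z/2}\,d\m$ extends $t\mapsto p_t(x,y)$ holomorphically to $\HH$. It is bounded by $\sqrt{p_{\Re z}(x,x)p_{\Re z}(y,y)}$. So, locally in $(x,y)$, the functions $t\mapsto p_t(x,y)$ belong to a single class $\Hw$. By Lemma~\ref{l:AH}(a),
\begin{equation}\label{eq:usc}
\varrho(x,y)^2=\inf_{t<t_1}\frac{\eps(t)-2t\log p_t(x,y)}{1-\eps(t)},
\end{equation}
which is an infimum of continuous functions. Also $\varrho(x,x)=0$, since $p_t(x,x)$ is positive and non-increasing in $t$. Thus, for each $\eta>0$, every point has a neighborhood $O$ with $\varrho<\eta$ on $O\times O$.

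\emph{Step 2: $\varrho=\sd_\m$.}
Each $f\in\LL$ has a version with $|f(x)-f(y)|\le\varrho(x,y)$ on $Y\times Y$, and $Y$ is dense. By Step 1, $f|_Y$ extends to a continuous function on $X$. So every element of $\LL$ has a continuous version, and $\sd_\m$ satisfies $\SL$.

For continuous $f\in\LL$, the set $\{\varrho(x,y)<|f(x)-f(y)|\}$ is open and misses $Y\times Y$, so it is empty. Hence $\sd_\m\le\varrho$. By Step 1 and the triangle inequality, $\sd_\m$ is continuous.

By Step 1 again, the continuous version of $\rho_{u^x}\wedge r\in\LL$ vanishes at $x$. So $\rho_{u^x}\le\sd_\m(x,\cdot)$ a.e. Since $\sd_\m$ is continuous and $\m$ has full support,
\[
\varrho(x,y)\le\essinf\big(\sd_\m(x,\cdot)+\sd_\m(y,\cdot)\big)=\sd_\m(x,y).
\]

\emph{Step 3: uniformity.}
By \eqref{eq:usc} and the continuity of $\varrho=\sd_\m$, the lower limit of $-2t\log p_t(x',y')$ as $(t,x',y')\to(0,x,y)$ is at least $\sd_\m(x,y)^2$.

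Let $a>0$ and $b>\sd_\m(x,y)$, and take $\theta,\delta$ as in the proof of Proposition~\ref{p:pair}. Apply Lemma~\ref{l:AH}(b) to $p_\cdot(x,x)$ and to $p_\cdot(x,y)$. We obtain neighborhoods $O\ni x$ and $O'\ni y$ such that $E_a(p_\cdot(x',w))$ and $E_b(p_\cdot(w,y'))$ each meet $(0,t)$ in measure at most $\delta t/4$. This holds for all small $t$, uniformly in $x',w\in O$ and $y'\in O'$.

Fix $Z\subset O$ with $0<\m Z<\infty$. Averaging the Chapman--Kolmogorov equation over $s\in[\theta t,(\theta+\delta)t]$ bounds $p_t(x',y')$ from below by the right-hand side of \eqref{eq:avg}. So the upper limit is at most $(a+b)^2$. Let $a\downarrow0$ and $b\downarrow\sd_\m(x,y)$.
\end{proof}

\subsection{Optimality}
We construct a one-dimensional diffusion with an entrance boundary. Its speed measure is purely atomic, which forces $\sd_\m\equiv0$. At a sequence of time scales, however, it behaves as if it had to travel an arbitrarily long distance.

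\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Step 1: time scales.}
We find a non-increasing summable sequence $h_j>0$, $j\ge0$, with $\sum\sqrt{h_j}=\infty$ and
\begin{equation}\label{eq:h}
48\sum_j(1\wedge\Lambda h_j)\le\omega(t)+\Lambda t/2,\qquad\Lambda\ge0,\ 0<t\le1 .
\end{equation}
Let $s_k=2^{-k}$, $N_k=\lfloor\omega(s_k)/48\rfloor$ and $n_k=N_k-N_{k-1}$, with $N_{-1}=0$. For each $k\ge0$ take $n_k$ copies of $s_k/(192n_k)$, and arrange all these numbers in non-increasing order. If $s_{k+1}<t\le s_k$, the sum in \eqref{eq:h} is at most $N_k+\Lambda s_k/192$, which proves \eqref{eq:h}. Since $\omega$ is not tame,
\[
\infty=\sum_k\sqrt{s_kN_k}\le\sum_k\sqrt{s_k}\sum_{i\le k}\sqrt{n_i}\le4\sum_i\sqrt{s_in_i}=4\sqrt{192}\sum_j\sqrt{h_j}.
\]

\emph{Step 2: the form.}
Split the indices into consecutive finite blocks $B_n$, $n\ge1$, with $\ell_n:=\sum_{j\in B_n}\sqrt{h_j}\ge n$. Choose $0<\theta_n\le\min_{B_n}h_j$ with $\ell_n\sqrt{\theta_n}\le1/n$. For $j\in B_n$ put $q_j=\lceil\sqrt{h_j/\theta_n}\,\rceil$.

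On $I_j=(2^j,2^{j+1}]$, place the mass $2^{-j}h_j/q_j$ at each \emph{grid point} $2^j(1+i/q_j)$, $1\le i\le q_j$. Add an atomic measure of total mass $2^{-j}h_j$ with atoms dense in $I_j$. On $[0,1]$, take a finite atomic measure with dense atoms and mass $1$ at $0$. The resulting measure $\m$ on $X=[0,\infty]$ is finite and atomic, has full support, and satisfies $\m I_j=2^{1-j}h_j$ and $\int y\,d\m<\infty$.

Let $\F$ consist of the locally absolutely continuous $f$ on $[0,\infty)$ with $\E(f)=\frac12\int_0^\infty f'^2dy<\infty$. Since $\m\{0\}=1$,
\begin{equation}\label{eq:pt}
f(y)^2\le(1+2y)\big(f(0)^2+\E(f)\big)\le(1+2y)\|f\|_\F^2 .
\end{equation}
So $\F\subset L^2(\m)$, and $(\E,\F)$ is a strongly local Dirichlet form. It is regular on $X$, because $f(\cdot\wedge n)\to f$ in $\F$.

By \eqref{eq:pt}, quasi-open subsets of $[0,\infty)$ are open. So every $f\in\LL$ is locally absolutely continuous there, with $f'^2dy\le\m$. As $\m$ is atomic, $f$ is constant. Hence $\sd_\m\equiv0$.

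\emph{Step 3: the diagonal bound.}
By \eqref{eq:pt}, the embedding $\F\subset L^2(\m)$ is Hilbert--Schmidt. So there is an orthonormal basis of eigenfunctions $\phi_i$, with eigenvalues $\Lambda_i$ satisfying $\sum(1+\Lambda_i)^{-1}<\infty$. Let $\phi$ be one of them, with eigenvalue $\Lambda$. Testing against the functions $\cdot\wedge y$ gives
\[
\phi'(y)=2\Lambda\int_{(y,\infty)}\phi\,d\m\qquad\text{for Lebesgue-a.e. }y .
\]
Put $M_j=\max_{[0,2^j]}|\phi|$ and $M_j^*=\max_{l\ge0}(2/3)^lM_{j+l}$. The latter maximum is attained, since $M_j^2\le3\cdot2^j(1+\Lambda)$ by \eqref{eq:pt}. As $(h_j)$ is non-increasing,
\begin{equation}\label{eq:M}
M_{j+1}\le M_j+4\Lambda h_j\sum_{l\ge0}2^{-l}M_{j+l+1}\le M_j+24\Lambda h_jM_j^* .
\end{equation}
Let $J$ be the number of indices with $\Lambda h_j>1/50$, and let $j\ge J$. Suppose that the maximum defining $M_j^*$ is attained at some $l\ge1$, and put $i=j+l$. Then $M_{i-1}\le M_{i-1}^*=\frac23M_i$, so \eqref{eq:M} gives $M_i\le\frac23(1+\frac{24}{50})M_i$. This is impossible, because $M_i>0$.

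Thus $M_j^*=M_j$ and $M_{j+1}\le(1+24\Lambda h_j)M_j$ for $j\ge J$. Since $48/50>\log2$, \eqref{eq:h} yields
\[
\|\phi\|_\infty^2\le3(1+\Lambda)\,2^J\exp\Big(48\sum_{j\ge J}\Lambda h_j\Big)\le3(1+\Lambda)\,e^{\omega(t)+\Lambda t/2},\qquad t\le1 .
\]
Also $\int|\phi'|\,dy\le2\Lambda\|\phi\|_\infty\int y\,d\m<\infty$, so $\phi$ is continuous on $X$. Therefore $p_t(x,y)=\sum e^{-\Lambda_it}\phi_i(x)\phi_i(y)$ converges uniformly on $X\times X$ to a continuous heat kernel, and
\[
p_t(x,x)\le3e^{\omega(t)}\sum_i(1+\Lambda_i)e^{-\Lambda_it/2}\le Ct^{-2}e^{\omega(t)} .
\]
The constant eigenfunction shows that $p_t(x,x)>0$.

\emph{Step 4: failure of Varadhan's formula.}
Fix $n$ and put $\lambda=2/\theta_n$. The resolvent $g=\int_0^\infty e^{-\lambda t}T_t\one_{\{0\}}\,dt\in\F$ satisfies
\[
0\le g\le1/\lambda,\qquad-g'(y)=2\lambda\int_{(y,\infty)}g\,d\m .
\]
In particular, $g$ is non-increasing. Let $y$ be a grid point of $I_j$ with $j\in B_n$, and let $y'=y-2^j/q_j$. Then $(y-y')\,\m\{y\}\ge h_j/q_j^2\ge\theta_n/4$, and so
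\[
g(y')\ge\big(1+2\lambda(y-y')\,\m\{y\}\big)g(y)\ge2g(y).
\]
There are at least $2\kappa_n$ such grid points, where $\kappa_n=\ell_n/(2\sqrt{\theta_n})\to\infty$. At atoms $y$ we have $g(y)=\int_0^\infty e^{-\lambda t}p_t(0,y)\,dt$. Letting $y\to\infty$, Fatou's lemma gives
\[
\int_0^\infty e^{-\lambda t}p_t(0,\infty)\,dt\le4^{-\kappa_n}/\lambda .
\]
Put $r_n=\kappa_n/\lambda=\ell_n\sqrt{\theta_n}/4\le1/n$. For large $n$, there is then $t\in[r_n/2,r_n]$ with
\[
p_t(0,\infty)\le\frac2{\kappa_n}\Big(\frac e4\Big)^{\kappa_n}\le\Big(\frac e4\Big)^{\kappa_n}.
\]
At this time,
\[
-2t\log p_t(0,\infty)\ge r_n\kappa_n\log\frac4e=\frac{\ell_n^2}{8}\log\frac4e ,
\]
and the right-hand side tends to infinity with $n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AhH} L.~Ahlfors and M.~Heins. Questions of regularity connected with the Phragm\'en--Lindel\"of principle. \emph{Ann. of Math.} 50:341--346, 1949.

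\bibitem{AES} L.~Ambrosio, M.~Erbar and G.~Savar\'e. Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces. \emph{Nonlinear Anal.} 137:77--134, 2016.

\bibitem{AH} T.~Ariyoshi and M.~Hino. Small-time asymptotic estimates in local Dirichlet spaces. \emph{Electron. J. Probab.} 10:1236--1259, 2005.

\bibitem{Arv} W.~Arveson. Operator algebras and invariant subspaces. \emph{Ann. of Math.} 100:433--532, 1974.

\bibitem{BBCK} M.~T.~Barlow, R.~F.~Bass, Z.-Q.~Chen and M.~Kassmann. Non-local Dirichlet forms and symmetric jump processes. \emph{Trans. Amer. Math. Soc.} 361:1963--1999, 2009.

\bibitem{BSC} A.~Bendikov and L.~Saloff-Coste. On- and off-diagonal heat kernel behaviors on certain infinite dimensional local Dirichlet spaces. \emph{Amer. J. Math.} 122:1205--1263, 2000.

\bibitem{CS} T.~Coulhon and A.~Sikora. Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem. \emph{Proc. London Math. Soc.} 96:507--544, 2008.

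\bibitem{DS} L.~Dello Schiavo and K.~Suzuki. Rademacher-type theorems and Sobolev-to-Lipschitz properties for strongly local Dirichlet spaces. \emph{J. Funct. Anal.} 281:109234, 2021.

\bibitem{DSQ} L.~Dello Schiavo and K.~Suzuki. Sobolev-to-Lipschitz property on QCD-spaces and applications. arXiv:2110.05137.

\bibitem{DSP} L.~Dello Schiavo and K.~Suzuki. Persistence of Rademacher-type and Sobolev-to-Lipschitz properties. arXiv:2309.10733.

\bibitem{ERS} A.~F.~M.~ter Elst, D.~W.~Robinson and A.~Sikora. Small time asymptotics of diffusion processes. \emph{J. Evol. Equ.} 7:79--112, 2007.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 2nd edition, 2011.

\bibitem{Gar} J.~B.~Garnett. \emph{Bounded Analytic Functions}. Academic Press, 1981.

\bibitem{HM} M.~Hino and K.~Matsuura. An integrated version of Varadhan's asymptotics for lower-order perturbations of strong local Dirichlet forms. arXiv:1611.02954.

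\bibitem{HR} M.~Hino and J.~A.~Ram\'irez. Small-time Gaussian behavior of symmetric diffusion semigroups. \emph{Ann. Probab.} 31:1254--1295, 2003.

\bibitem{Hir} F.~Hirsch. Intrinsic metrics and Lipschitz functions. \emph{J. Evol. Equ.} 3:11--25, 2003.

\bibitem{Kaj} N.~Kajino. Heat kernel asymptotics for the measurable Riemannian structure on the Sierpinski gasket. \emph{Potential Anal.} 36:67--115, 2012.

\bibitem{Lea} R.~L\'eandre. Minoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee. \emph{J. Funct. Anal.} 74:399--414, 1987.

\bibitem{MR} Z.-M.~Ma and M.~R\"ockner. \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}. Springer, 1992.

\bibitem{MM} V.~I.~Matsaev and E.~Z.~Mogul'skii. A division theorem for analytic functions with a given majorant, and some of its applications. \emph{Zap. Nauchn. Sem. LOMI} 56:73--89, 1976.

\bibitem{Nor} J.~R.~Norris. Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds. \emph{Acta Math.} 179:79--103, 1997.

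\bibitem{OS} S.~Ohta and K.~Suzuki. Integral Varadhan formula for non-linear heat flow. arXiv:2403.04102.

\bibitem{Ram} J.~A.~Ram\'irez. Short-time asymptotics in Dirichlet spaces. \emph{Comm. Pure Appl. Math.} 54:259--293, 2001.

\bibitem{Sch} L.~Schwartz. \emph{Radon Measures on Arbitrary Topological Spaces and Cylindrical Measures}. Oxford University Press, 1973.

\bibitem{Ste} E.~M.~Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

\bibitem{Var} S.~R.~S.~Varadhan. On the behavior of the fundamental solution of the heat equation with variable coefficients. \emph{Comm. Pure Appl. Math.} 20:431--455, 1967.

\bibitem{Wea} N.~Weaver. Lipschitz algebras and derivations of von Neumann algebras. \emph{J. Funct. Anal.} 139:261--300, 1996.

\end{thebibliography}
\end{document}
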